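# Cross-Round Shuffling and the Optimal Load of Hypercuboid Cascaded Coded Distributed Computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woolsey, Chen and Ji introduced a hypercuboid file mapping and function assignment for cascaded coded distributed computing. They gave a shuffle that is optimal for this assignment within a factor of $64/29$ on homogeneous networks and $8/3$ on heterogeneous ones. We propose a shuffle that codes across their rounds. It has a strictly smaller load for every computation load $r\ge 3$, with the same files and functions. On every homogeneous network its load is exactly the minimum over all linear shuffles. Among all shuffles, linear or not, it is exactly optimal when the number of nodes is $2r$ or when $r\le 3$, and within a factor $48/47$ otherwise. On heterogeneous networks we determine the optimal load for $r\le 3$, and we determine it within an additive $1/(4r-2)$ for every $r$.

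## I. Introduction

Coded distributed computing (CDC), due to Li *et al.* [2], repeats each Map computation at $r$ nodes so that intermediate values (IVs) can be exchanged by coded multicasts. In *cascaded* CDC each Reduce function is also computed at several nodes. Building on [3], Woolsey, Chen and Ji [1] placed both files and functions on the points of an $r$-dimensional hypercuboid. This design supports heterogeneous networks and needs far fewer files and functions than [2]. Their Shuffle phase has $r$ rounds, and round $\gamma$ delivers the IVs requested by $\gamma$ nodes. They left a constant-factor gap between its load $L_{\rm c}$ and their converse.

Later cascaded designs [4]–[7] change the file or function assignment, so they do not address this gap. Two general results do apply to the hypercuboid. Wang and Wu [8] gave shuffles for arbitrary fixed assignments, but these treat each cluster of nodes separately, and no such shuffle improves on $L_{\rm c}$ (Remark 1). The converse of Yu *et al.* [9], see also [10], shows that $L_{\rm c}$ is optimal for $r=2$, but leaves a gap for $r\ge3$. To our knowledge, $L_{\rm c}$ is still the smallest published load for this assignment.

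*Contributions:*

- We introduce the Cross-Round Shuffle, in which a transmission of one round also carries IVs of the next. Its load has a closed form and is below $L_{\rm c}$ for all $r\ge3$ (Theorem 1). With $m$ nodes per dimension it tends to $\frac{m-1}{2m-1}$ as $r$ grows, whereas $L_{\rm c}$ tends to $\frac12$.
- We prove that this load is the exact optimum over linear shuffles on all homogeneous networks. For unrestricted shuffles the ratio to the optimum is at most $48/47$, and it equals $1$ when $m=2$ or $r\le3$ (Theorem 2).
- On heterogeneous networks we find the exact optimum for $r=3$, and for every $r$ when some node stores the whole library. In the remaining cases we reduce the factor $8/3$ to $\min\{1+1/r,\,1.22\}$ (Theorem 3).

Generic linear combinations are used for shuffling in [1], [2], [8]. Coding across levels appears in caching in [11], and generic matrices with nested zero patterns are used for multicasting in [12]. Our converse starts from the one-node step of the acyclic bound [13], which also underlies the converse of [1]. Submodularity has been used before to go beyond that bound, for example in [14], and our Lemma 3 uses Edmonds' greedy argument [15].

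Section II sets up the problem and Section III describes the scheme. Section IV states the results, Section V discusses them, and Section VI concludes. The proofs are in the appendices.

*Notation Convention:* We write $[n]=\{1,\dots,n\}$ and $a^+=\max\{a,0\}$. The sets $\mathcal A\setminus\{i\}$ and $\mathcal A\cup\{i\}$ are abbreviated to $\mathcal A-i$ and $\mathcal A+i$.

## II. Network Model and Problem Formulation

We use the assignment of [1]. The $K$ nodes are partitioned into $r\ge2$ classes $\mathcal K_1,\dots,\mathcal K_r$ of sizes $x_1\ge\dots\ge x_r\ge2$. Put $X=\prod_i x_i$. The $N$ files and the $Q$ functions are each divided into $X$ equal batches, indexed by $\mathcal K_1\times\dots\times\mathcal K_r$. File batch $\mathbf f$ is mapped by the nodes $f_1,\dots,f_r$, and function batch $\mathbf q$ is reduced by the nodes $q_1,\dots,q_r$. The network is *homogeneous* if every $x_i$ equals $m=K/r$.

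The $QN$ IVs are independent, uniform, and $T$ bits long. The IVs of function batch $\mathbf q$ and file batch $\mathbf f$ form a *block* $(\mathbf q,\mathbf f)$. Its *support* is the set $\{q_1,\dots,q_r,f_1,\dots,f_r\}$, and its *type* is $\mathcal A=\{i:q_i\ne f_i\}$. Thus the type consists of the classes that have two nodes in the support. The fraction of blocks of type $\mathcal A$ is

$$P_{\mathcal A}=\frac1X\prod_{i\in\mathcal A}(x_i-1).$$

A node $k\in\mathcal K_i$ computes the *local* blocks $\mathcal L_k=\{(\mathbf q,\mathbf f):f_i=k\}$. It *requests* the blocks $\mathcal R_k=\{(\mathbf q,\mathbf f):q_i=k\ne f_i\}$. The union $\mathcal U_k=\mathcal L_k\cup\mathcal R_k$ is exactly the set of blocks whose support contains $k$.

In a *shuffle*, each node $k$ broadcasts a function $Y_k$ of its local blocks. It must then recover its requested blocks from its local blocks and $Y=(Y_k)_k$. The load $L$ is the number of transmitted bits divided by $QNT$. A shuffle is *linear* if the IVs are vectors over a finite field and every $Y_k$ is a linear function of them.

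**Definition 1.** For the above assignment, $L^*$ is the infimum of $L$ over all $T$ and all shuffles. The infimum over linear shuffles is $L^*_{\rm lin}$.

In this notation, the load of [1, Theorem 1] is

$$L_{\rm c}=\frac{r}{2r-1}P_{[r]}+\frac12\sum_{\emptyset\ne\mathcal A\subsetneq[r]}P_{\mathcal A}. \tag{1}$$

The converse of [9, Lemma 1] charges $d/(c+d-1)$ for each IV that is local to $c$ nodes and requested by $d$ nodes. Here it reads

$$L^*\ge\sum_{\mathcal A\neq\emptyset}\frac{|\mathcal A|}{r+|\mathcal A|-1}P_{\mathcal A}. \tag{2}$$

We use (2) only for comparison.

**Remark 1.** A shuffle that serves the blocks of each support separately has load at least $L_{\rm c}$. Indeed, for a support of nonempty type, some node requests half of its blocks. For a support of type $[r]$, the bound of [9] gives the fraction $r/(2r-1)$.

## III. Cross-Round Approach for Cascaded CDC

In [1], a transmission of round $\gamma<r$ serves $2\gamma$ nodes. Another $r-\gamma-1$ nodes could compute it themselves and learn nothing from it. We add IVs that these nodes request.

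### A. 2-Dimensional Example

**Example 1.** Nodes $1,2,3,4$ store the files, and reduce the functions, with indices $\{1,2\},\{3,4\},\{1,3\},\{2,4\}$, respectively. A fifth node stores all four files. Let $v_{i,j}$ be the IV of function $i$ and file $j$, and put $u_{ij}=v_{i,j}\oplus v_{j,i}$.

The six values $u_{ij}$, $i<j$, satisfy all requests, and this is the pairing used in [1]. Instead, let node 5 send the five values

$$u_{12}\oplus u_{14},\qquad u_{34}\oplus u_{14},\qquad u_{13}\oplus u_{14},\qquad u_{24}\oplus u_{14},\qquad u_{23}\oplus u_{14}.$$

Each of the first four nodes computes one of $u_{12},u_{34},u_{13},u_{24}$ locally. It therefore learns $u_{14}$, and then all six values. The load falls from $6/16$ to $5/16$.

### B. General Achievable Scheme

**Transmission Schedule.** A schedule is a family of rational numbers $y_{\mathcal A,j}\ge0$, for $\mathcal A\subseteq[r]$ and $j\in[r]$, with $y_{\emptyset,j}=0$. Put $y_{\mathcal A}=\sum_j y_{\mathcal A,j}$. The load $y_{\mathcal A,j}$ is divided equally among the pairs $(\mathcal S,t)$, where $\mathcal S$ is a support of type $\mathcal A$ and $t\in\mathcal S\cap\mathcal K_j$. Blocks are cut into finite-field symbols so that each pair receives an integer number of transmissions.

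**Cross-Round Shuffle.** Each transmission of the pair $(\mathcal S,t)$ is sent by node $t$. It is a linear combination of the symbols of all blocks in $\mathcal L_t$ whose support is either $\mathcal S$ or $\mathcal S$ with one more node.

**Decoding.** Node $k$ uses the transmissions with $k\in\mathcal S$ and $t\ne k$. Every block in them is local to $k$ or requested by $k$. The node subtracts its local blocks and solves the remaining equations jointly.

For $i\in\mathcal A$, the nodes of $\mathcal K_i$ can devote the following total amount of equations to blocks of type $\mathcal A$:

$$\sigma_i(\mathcal A)=\big(2y_{\mathcal A}-y_{\mathcal A,i}\big)+\big(y_{\mathcal A-i}-y_{\mathcal A-i,\,i}\big). \tag{3}$$

The second bracket is the contribution of the previous round.

**Lemma 1.** Suppose that $\sigma_i(\mathcal A)\ge P_{\mathcal A}$ whenever $i\in\mathcal A$. Then, over any field with more than $K$ elements, the coefficients can be chosen so that every node decodes. The load is $\sum_{\mathcal A}y_{\mathcal A}$.

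Lemma 1 is proved in Appendix A.

### C. 3-Dimensional Homogeneous Example

**Example 2.** Let $r=3$ and $m=2$, so that there are $6$ nodes and $64$ blocks. For each node $t$, the blocks with $t$ in both $\mathbf q$ and $\mathbf f$ form a copy of Example 1, with $t$ as the fifth node. A block with $|\mathcal A|=1$ belongs to two copies, and we give half of it to each. A block with $|\mathcal A|=2$ belongs to one copy.

Node $t$ runs Example 1 on half-blocks. It then sends the remaining halves of its four blocks with $|\mathcal A|=2$ as two XORs. This costs $7/2$ blocks per node. The eight blocks of type $[3]$ cost $4/5$ of a block per node, as in [1]. Hence $L=25.8/64$, whereas $L_{\rm c}=28.8/64$.

## IV. Achievable Communication Load and Optimality

### A. Achievable communication load

For $\mathcal A\neq\emptyset$ let $\mu(\mathcal A)=\min\mathcal A$.

**Theorem 1.** For all $r\geq 2$ and $x_1\ge\dots\ge x_r\ge2$, the Cross-Round Shuffle achieves

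$$L_{\rm cr}=\frac{r}{2r-1}P_{[r]}+\sum_{\emptyset\ne\mathcal A\subsetneq[r]}2^{-\mu(\mathcal A)}\left(1+\frac{\mu(\mathcal A)-1}{r-|\mathcal A|}\right)P_{\mathcal A}. \tag{4}$$

We have $L_{\rm cr}\le L_{\rm c}$, with strict inequality for $r\ge3$. On a homogeneous network,

$$L_{\rm cr}=\sum_{\gamma=1}^r\binom r\gamma\frac{(m-1)^\gamma}{m^r}\,\ell_\gamma, \tag{5}$$

where

$$\ell_r=\frac r{2r-1},\qquad \ell_\gamma=\gamma\int_0^{1/2}(1-2u)^{\gamma-1}(1-u)^{r-1-\gamma}\,du\quad(1\le\gamma<r).$$

Theorem 1 is proved in Appendix B. For example, $(\ell_\gamma)_\gamma$ equals $(\frac38,\frac12,\frac35)$ when $r=3$, and $(\frac7{24},\frac5{12},\frac12,\frac47)$ when $r=4$.

### B. Optimality

**Theorem 2.** On a homogeneous network with any $r\ge2$ and $m\ge2$,

$$L^*_{\rm lin}=L_{\rm cr}\qquad\text{and}\qquad\left(1-\frac{m-2}{4m\,r(r-1)}\right)L_{\rm cr}\le L^*\le L_{\rm cr}. \tag{6}$$

Moreover, $L^*=L_{\rm cr}$ if $m=2$ or $r\le3$. In all cases $L_{\rm cr}\le\frac{48}{47}L^*$.

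Theorem 2 is proved in Appendix D. For heterogeneous networks, define

$$E_\gamma=\sum_{|\mathcal A|=\gamma}P_{\mathcal A},\qquad L_0=\sum_{\mathcal A\ne\emptyset}2^{-\mu(\mathcal A)}P_{\mathcal A}=\sum_{i=1}^r\frac{x_i-1}{2^i\,x_1\cdots x_i}.$$

**Theorem 3.** Let $x_1\ge\dots\ge x_r\ge2$.

(a) If $r=2$, then $L^*=L_{\rm cr}=L_{\rm c}$. If $r=3$, then

$$L^*=L^*_{\rm lin}=\frac38E_1+\frac12E_2+\frac35E_3+\frac{(x_1-x_2-x_3+1)^+}{40X}. \tag{7}$$

(b) For every $r$,

$$L_0\le L^*\le L_{\rm cr}\le L_0+\frac1{4r-2}.$$

In particular, $L_{\rm cr}\le\min\{1+1/r,\,1.22\}\,L^*$ for $r\ge4$.

(c) If a node that stores all files is added to the network, the optimal load is exactly $L_0$.

Theorem 3 is proved in Appendix E. The case $r=2$ also follows from (2). The load (7) is attained by Lemma 1 with a schedule tailored to $r=3$.

## V. Discussions

### A. Homogeneous Cascaded CDC

On a homogeneous network, $L_0=\frac{m-1}{2m-1}\big(1-(2m)^{-r}\big)$. By Theorem 3(b), both $L^*$ and $L_{\rm cr}$ tend to $\frac{m-1}{2m-1}$ as $r\to\infty$, while $L_{\rm c}\to\frac12$. For $m=2$ the saving approaches one third of the traffic. For $K=6$ and $r=3$, the load $0.4031$ is also below the value $0.405$ of [2], and it needs $8$ files and functions instead of $20$.

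The table compares the bounds. The fourth column equals $L^*$ in the first four rows. In the last row it equals $L^*_{\rm lin}$, and (6) gives $L^*\ge0.459$.

| $(x_1,\dots,x_r)$ | Converse of [1] | Converse (2) | This paper | $L_{\rm c}$ of [1] |
|---|---|---|---|---|
| $(2,2,2)$ | 0.3281 | 0.3875 | **0.4031** | 0.4500 |
| $(3,3,3)$ | 0.3937 | 0.4741 | **0.4833** | 0.5111 |
| $(4,2,2)$ | 0.3945 | 0.4354 | **0.4500** | 0.4875 |
| $(2,2,2,2)$ | 0.3320 | 0.3732 | **0.3899** | 0.4732 |
| $(3,3,3,3)$ | 0.3973 | 0.4536 | **0.4627** | 0.5079 |

### B. Heterogeneous Cascaded CDC

Formula (7) has two regimes, according to whether $x_1-1,x_2-1,x_3-1$ satisfy the triangle inequality. The heterogeneous example $(4,2,2)$ of [1] violates it. There the optimal schedule of Appendix E passes a surplus from the first round through the second to the third.

## VI. Conclusion

Coding across rounds lowers the load of the hypercuboid design for every $r\ge3$, and the resulting shuffle is optimal among linear shuffles on all homogeneous networks. The price is joint decoding and a finer splitting of the IVs. As in [1], all optimality statements concern the fixed hypercuboid assignment.

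Two questions remain open. For $m\ge3$ and $r\ge4$, we have not excluded that a nonlinear shuffle gains up to the amount allowed by (6). For heterogeneous networks with $r\ge4$, we have bounds on $L^*$ but not its exact value.

## Appendix A: Correctness of the Cross-Round Shuffle

We prove Lemma 1. Treat all coding coefficients as distinct indeterminates. After removing its local blocks, node $k$ has a matrix whose rows are the transmissions it uses and whose columns are the symbols it requests. This matrix has a nonzero minor using all columns if its nonzero pattern has a matching that covers all columns. We verify Hall's condition.

Fix $i$. Consider a node $k\in\mathcal K_i$ and a transmission of a pair $(\mathcal S,t)$ that it uses, where $\mathcal S$ has type $\mathcal A'$. Spread a unit weight uniformly over the symbols in this transmission that $k$ requests and that have type $\mathcal A'+i$. Such symbols exist:

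- If $i\in\mathcal A'$, take a block with support $\mathcal S$, with $q_i=k$, and with $t$ in $\mathbf f$.
- If $i\notin\mathcal A'$, take a block with support $\mathcal S\cup\{k'\}$, where $q_i=k$, $f_i=k'\neq k$, and $t$ is in $\mathbf f$.

Do this for all $k\in\mathcal K_i$. A transmission whose support has type $\mathcal A\ni i$ is used by two nodes of $\mathcal K_i$, and one whose support has type $\mathcal A-i$ is used by one. In both cases the count drops by one if the sender is in $\mathcal K_i$. So the total normalized weight on type $\mathcal A$ is $\sigma_i(\mathcal A)$.

Permutations within the classes preserve this construction and act transitively on the blocks of type $\mathcal A$. Each such block is requested by exactly one node of $\mathcal K_i$. Hence each of its symbols receives weight $\sigma_i(\mathcal A)/P_{\mathcal A}\ge1$ from that node's rows. Each row gives out weight one, so Hall's condition holds.

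Choose one such nonzero minor for each node. Their product is a nonzero polynomial of degree at most $K$ in each indeterminate. It is therefore nonzero at some point over any field with more than $K$ elements. ∎

## Appendix B: Proof of Theorem 1

**Lemma 2.** Let $\mathcal J\subseteq[r]$ and $0<c_1\le\dots\le c_{|\mathcal J|}$. For $\mathcal A\subseteq\mathcal J$ define

$$z_\emptyset=0,\qquad z_{\mathcal A}=\tfrac12\big(c_{|\mathcal A|}P_{\mathcal A}-z_{\mathcal A-\mu(\mathcal A)}\big).$$

Then $z_{\mathcal A}\ge0$, and $2z_{\mathcal A}+z_{\mathcal A-i}\ge c_{|\mathcal A|}P_{\mathcal A}$ for every $i\in\mathcal A$. Moreover,

$$\sum_{\mathcal A\subseteq\mathcal J}z_{\mathcal A}=\sum_{\emptyset\ne\mathcal A\subseteq\mathcal J}2^{-\mu_{\mathcal J}(\mathcal A)}c_{|\mathcal A|}P_{\mathcal A},\qquad\text{where }\ \mu_{\mathcal J}(\mathcal A)=|\{j\in\mathcal J:j\le\mu(\mathcal A)\}|.$$

*Proof.* Let $\mathcal A=\{a_1<\dots<a_g\}$ and $n_u=x_{a_u}-1\ge1$. Unrolling the recursion gives

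$$Xz_{\mathcal A}=\sum_{u=1}^g(-1)^{u-1}2^{-u}c_{g-u+1}\,n_u n_{u+1}\cdots n_g .$$

For every $(n_1,\dots,n_g)\in[1,\infty)^g$, the terms alternate in sign and decrease in absolute value. So all partial sums are nonnegative, and $z_{\mathcal A}\ge0$. The derivative with respect to $n_v$ is the $v$-th partial sum divided by $n_v$, so the expression is nondecreasing in each variable.

Since the $x_i$ are nonincreasing, the list of variables for $\mathcal A-i$ dominates the list for $\mathcal A-\mu(\mathcal A)$ entry by entry. Thus $z_{\mathcal A-i}\ge z_{\mathcal A-\mu(\mathcal A)}$, which gives the inequality.

Finally, the term $c_{|\mathcal A|}P_{\mathcal A}$ occurs in $z_{\mathcal A\cup\mathcal A'}$ with coefficient $\frac12(-\frac12)^{|\mathcal A'|}$, for each $\mathcal A'\subseteq\{j\in\mathcal J:j<\mu(\mathcal A)\}$. These coefficients sum to $2^{-\mu_{\mathcal J}(\mathcal A)}$. ∎

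**Proof of Theorem 1.** Apply Lemma 2 with $c_g=1/(r-g)$ to each set $\mathcal J=[r]-j$. The value $z_{\mathcal A}$ does not depend on $j$. For $\mathcal A\ne[r]$, let $y_{\mathcal A,j}=z_{\mathcal A}$ if $j\notin\mathcal A$, and $y_{\mathcal A,j}=0$ otherwise. Let $y_{[r],j}=P_{[r]}/(2r-1)$ for all $j$. Then $\sigma_i([r])=P_{[r]}$, and for $i\in\mathcal A\ne[r]$,

$$\sigma_i(\mathcal A)=(r-|\mathcal A|)(2z_{\mathcal A}+z_{\mathcal A-i})\ge P_{\mathcal A}.$$

By Lemmas 1 and 2, the following load is achievable:

$$\frac r{2r-1}P_{[r]}+\sum_{j=1}^r\ \sum_{\emptyset\ne\mathcal A\subseteq[r]-j}2^{-\mu_{[r]-j}(\mathcal A)}\frac{P_{\mathcal A}}{r-|\mathcal A|}. \tag{8}$$

Here $\mu_{[r]-j}(\mathcal A)=\mu(\mathcal A)-1$ for the $\mu(\mathcal A)-1$ indices $j<\mu(\mathcal A)$. It equals $\mu(\mathcal A)$ for every other $j\notin\mathcal A$. This gives (4).

For $\mathcal A\neq[r]$, the coefficient of $P_{\mathcal A}$ in (4) is $\frac12$ if $\mu(\mathcal A)=1$. Otherwise it is at most $2^{1-\mu(\mathcal A)}\le\frac12$, because $r-|\mathcal A|\ge\mu(\mathcal A)-1$. For $\mathcal A=\{r\}$ and $r\ge3$ it is less than $\frac12$. Comparison with (1) proves the claims about $L_{\rm c}$.

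For (5), put $n=r-1$. Summing a geometric series and integrating, we find

$$\sum_{\emptyset\ne\mathcal A\subseteq[n]}2^{-\mu(\mathcal A)}\xi^{|\mathcal A|}=\xi\,\frac{(1+\xi)^n-2^{-n}}{1+2\xi}=n\xi\int_0^{1/2}\big(1-u+\xi(1-2u)\big)^{n-1}du=\sum_{\gamma=1}^n\binom n\gamma\ell_\gamma\xi^\gamma .$$

Hence, in the homogeneous case, the types of size $\gamma<r$ contribute $\frac r{r-\gamma}\binom{r-1}\gamma\ell_\gamma\frac{(m-1)^\gamma}{m^r}$ to (8). This is the $\gamma$-th term of (5). ∎

## Appendix C: The Basic Converse Inequality

Fix a shuffle of load $L$, and divide all entropies by $QNT$. For a set $\mathcal E$ of blocks, let $V_{\mathcal E}$ be their contents and let $\|\mathcal E\|=|\mathcal E|/X^2=H(V_{\mathcal E})$. Let $Y^{(j)}=(Y_k)_{k\in\mathcal K_j}$, and let $Y^{(-j)}$ denote all other transmissions. Define

$$h(\mathcal E)=H(Y\mid V_{\mathcal E^c}),\qquad h_k(\mathcal E)=H(Y_k\mid V_{\mathcal E^c}),\qquad h^{(j)}(\mathcal E)=H(Y^{(j)}\mid V_{\mathcal E^c}).$$

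These functions are nondecreasing and vanish at $\emptyset$. They are submodular because the blocks are independent; for instance, $h(\mathcal E)=H(Y,V_{\mathcal E^c})-\|\mathcal E^c\|$. The sets $\mathcal L_k$, $k\in\mathcal K_j$, partition the blocks, so $h^{(j)}=\sum_{k\in\mathcal K_j}h_k$. Also $h\le\sum_jh^{(j)}$.

For $\mathcal B\subseteq[r]$, let $\mathcal D_{\mathcal B}$ be the set of blocks whose type is disjoint from $\mathcal B$, and write $\mathcal D_i=\mathcal D_{\{i\}}$. Thus $\mathcal D_\emptyset$ is the set of all blocks.

**Lemma 3.** Let $g$ be a submodular function on sets of blocks with $g(\emptyset)=0$. For all $i$ and $\mathcal E$,

$$\sum_{k\in\mathcal K_i}\big(g(\mathcal E)-g(\mathcal E\setminus\mathcal U_k)\big)\le2g(\mathcal E)-g(\mathcal E\cap\mathcal D_i).$$

*Proof.* Order the blocks of $\mathcal E$ with those of $\mathcal D_i$ first. Let $\Delta_e$ be the increase of $g$ when $e$ is added to its predecessors. Submodularity gives $g(\mathcal E\setminus\mathcal U_k)\ge\sum_{e\in\mathcal E\setminus\mathcal U_k}\Delta_e$. So the $k$-th term on the left is at most $\sum_{e\in\mathcal E\cap\mathcal U_k}\Delta_e$. A block of $\mathcal D_i$ lies in one of the sets $\mathcal U_k$, $k\in\mathcal K_i$, and any other block lies in two. Summing over $k$ gives the claim. ∎

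Define

$$\varepsilon_k(\mathcal E)=I(Y;V_{\mathcal E\cap\mathcal L_k}\mid Y_k,V_{\mathcal E^c}),$$

$$S_i(\mathcal E)=2h(\mathcal E)-h(\mathcal E\cap\mathcal D_i)-h^{(i)}(\mathcal E)-\|\mathcal E\setminus\mathcal D_i\|.$$

**Lemma 4.** For all $i$ and $\mathcal E$, we have $S_i(\mathcal E)\ge\sum_{k\in\mathcal K_i}\varepsilon_k(\mathcal E)\ge0$.

*Proof.* Since $Y_k$ is a function of $V_{\mathcal L_k}$,

$$I(Y;V_{\mathcal E\cap\mathcal L_k}\mid V_{\mathcal E^c})=h_k(\mathcal E)+\varepsilon_k(\mathcal E). \tag{9}$$

Node $k$ decodes $V_{\mathcal R_k}$ from $Y$ and $V_{\mathcal L_k}$. The chain rule therefore gives

$$h(\mathcal E)-h(\mathcal E\setminus\mathcal U_k)=I(Y;V_{\mathcal E\cap\mathcal U_k}\mid V_{\mathcal E^c})=h_k(\mathcal E)+\varepsilon_k(\mathcal E)+\|\mathcal E\cap\mathcal R_k\|.$$

The sets $\mathcal R_k$, $k\in\mathcal K_i$, partition $\mathcal D_i^c$. Sum over $k$ and apply Lemma 3. ∎

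## Appendix D: Proof of Theorem 2

The proof has two steps. A weighted sum of the inequalities of Lemma 4 gives the correct cost for every type except $[r]$. We then show that the slack in this sum pays for what is missing at type $[r]$.

For $\mathcal B\subseteq[r]$ define

$$G(\mathcal B)=\sum_{j=1}^rh^{(j)}(\mathcal D_{\mathcal B-j})-h(\mathcal D_{\mathcal B}).$$

It is nonnegative because $\mathcal D_{\mathcal B}\subseteq\mathcal D_{\mathcal B-j}$. In particular, $G_l=G(\{l\})$ satisfies

$$G_l=H(Y^{(l)})+\sum_{j\ne l}h^{(j)}(\mathcal D_l)-h(\mathcal D_l)\ \ge\ H(Y^{(l)})-h^{(l)}(\mathcal D_l). \tag{10}$$

Put

$$\Theta=\sum_lG_l+\sum_l\sum_{i\ne l}S_i(\mathcal D_l),\qquad\bar L=\sum_{\mathcal A\ne\emptyset}\ell_{|\mathcal A|}P_{\mathcal A}.$$

On a homogeneous network, $\bar L=L_{\rm cr}$ by (5).

**Lemma 5.** There is a constant $\beta_1$, depending only on $r$, such that $0<\beta_1\le\frac1{4r(r-1)}$ and

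$$L\ge\bar L-\beta_1\Big(\frac r{2r-1}P_{[r]}-\Theta\Big).$$

*Proof.* Define the positive weights

$$\lambda_b=\int_0^{1/2}\frac{u^b(1-2u)^{r-1-b}}{1-u}\,du\quad(0\le b<r),\qquad\beta_b=\int_0^{1/2}\frac{u^b(1-2u)^{r-b}}{(1-u)^2}\,du\quad(0\le b\le r).$$

Since $(1-2u)+u=1-u$, we have $\lambda_b=\beta_b+\beta_{b+1}$. Integrating the derivative of $u^b(1-2u)^{r-b}/(1-u)$ over $[0,\frac12]$ gives

$$2(r-b)\lambda_b-b\lambda_{b-1}-\beta_b=\begin{cases}1,&b=0,\\0,&0<b<r,\\-2^{1-r},&b=r,\end{cases} \tag{11}$$

where terms with a zero factor are omitted. Now expand

$$\Sigma=\sum_{\mathcal B\subseteq[r]}\Big(\beta_{|\mathcal B|}G(\mathcal B)+\sum_{i\notin\mathcal B}\lambda_{|\mathcal B|}S_i(\mathcal D_{\mathcal B})\Big).$$

There are three kinds of terms.

- The term $h^{(j)}(\mathcal D_{\mathcal B})$ occurs only for $j\notin\mathcal B$. With $b=|\mathcal B|$, its coefficient is $\beta_b+\beta_{b+1}-\lambda_b=0$.
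- The coefficient of $h(\mathcal D_{\mathcal B})$ is the left side of (11).
- A type $\mathcal A$ of size $\gamma\geq1$ is counted in $\|\mathcal D_{\mathcal B}\setminus\mathcal D_i\|$ when $i\in\mathcal A$ and $\mathcal B\cap\mathcal A=\emptyset$. So $-P_{\mathcal A}$ has coefficient

$$\gamma\sum_b\binom{r-\gamma}b\lambda_b=\gamma\int_0^{1/2}(1-2u)^{\gamma-1}(1-u)^{r-1-\gamma}du.$$

The last expression is $\ell_\gamma$ for $\gamma<r$. For $\gamma=r$ it is $r\lambda_0$, and $r\lambda_0=\frac r{2r-1}(1-\beta_1)$ because $2r\lambda_0-\beta_0=1$ and $\lambda_0=\beta_0+\beta_1$. Therefore

$$\Sigma=H(Y)-2^{1-r}h(\mathcal D_{[r]})-\bar L+\beta_1\frac r{2r-1}P_{[r]}.$$

Every term in the definition of $\Sigma$ is nonnegative and $\lambda_1\ge\beta_1$, so $\Sigma\ge\beta_1\Theta$. Together with $L\ge H(Y)$, this gives the inequality. Finally, $(1-u)^2\ge1-2u$ gives

$$\beta_1\le\int_0^{1/2}u(1-2u)^{r-2}du=\frac1{4r(r-1)}.\qquad∎$$

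In a linear shuffle we may delete any transmitted symbol that is a linear combination of the others. This preserves decodability and does not raise the load. So we assume from now on that the symbols of a linear shuffle are linearly independent.

**Lemma 6.** For each $i\in[r]$,

$$P_{[r]}\le G_i+\sum_{l\ne i}\big(\kappa\,G_l+S_i(\mathcal D_l)\big), \tag{12}$$

with $\kappa=x_i$ for an arbitrary shuffle and $\kappa=2$ for a linear shuffle.

*Proof.* For $k\in\mathcal K_i$, let $\mathcal F_k$ be the set of blocks of type $[r]$ that $k$ requests. These sets are disjoint, they avoid every $\mathcal D_l$, and $\sum_k\|\mathcal F_k\|=P_{[r]}$.

*Arbitrary shuffles.* Fix $k\in\mathcal K_i$ and let $W=V_{\mathcal L_k\cup\mathcal F_k}$. Decodability gives $I(Y;W)\ge H(Y_k)+\|\mathcal F_k\|$. Expand $I(Y;W)$ by the chain rule over the classes, starting with class $i$. By independence, the first term is

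$$I(Y^{(i)};W)=H(Y_k)+\sum_{a\in\mathcal K_i\setminus\{k\}}I(Y_a;V_{\mathcal F_k}).$$

For $l\ne i$, put $Z=V_{\mathcal D_l^c}$. The pair $(Z,V_{\mathcal L_k\cap\mathcal D_l})$ determines $W$. So the term of class $l$ is at most

$$\begin{aligned}H(Y^{(l)})-H(Y^{(l)}\mid Y^{(-l)},Z,V_{\mathcal L_k\cap\mathcal D_l})&\le H(Y^{(l)})-H(Y^{(l)}\mid Y^{(-l)},Z)+\varepsilon_k(\mathcal D_l)\\&\le G_l+\varepsilon_k(\mathcal D_l).\end{aligned}$$

The first step uses that $Y_k$ is part of $Y^{(-l)}$. The second uses $H(Y^{(l)}\mid Y^{(-l)},Z)\ge h(\mathcal D_l)-\sum_{j\ne l}h^{(j)}(\mathcal D_l)$ and (10). We obtain

$$\|\mathcal F_k\|\le\sum_{a\in\mathcal K_i\setminus\{k\}}I(Y_a;V_{\mathcal F_k})+\sum_{l\ne i}\big(G_l+\varepsilon_k(\mathcal D_l)\big).$$

The $V_{\mathcal F_k}$ are independent parts of $V_{\mathcal D_i^c}$, so

$$\sum_kI(Y_a;V_{\mathcal F_k})\le I(Y_a;V_{\mathcal D_i^c})=H(Y_a)-h_a(\mathcal D_i).$$

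By (10), the sum of these quantities over $a\in\mathcal K_i$ is at most $G_i$. Summing over $k$ and using Lemma 4 gives (12) with $\kappa=x_i$.

*Linear shuffles.* Let $\mathsf C_k$, $\mathsf C^{(j)}$, $\mathsf C^{(-j)}$ and $\mathsf C$ be the spaces of linear forms spanned by $Y_k$, $Y^{(j)}$, $Y^{(-j)}$ and $Y$. Then $\mathsf C=\bigoplus_j\mathsf C^{(j)}$. For a space $\mathsf M$ of forms, let $\mathsf M|_{\mathcal E}$ be its image when the blocks outside $\mathcal E$ are set to zero. Let $\mathsf M[\mathcal E]$ be the subspace of forms that involve only blocks of $\mathcal E$. We normalize dimensions like entropies, so that

$$h(\mathcal E)=\dim\mathsf C|_{\mathcal E},\qquad\dim\mathsf M[\mathcal E]=\dim\mathsf M-\dim\mathsf M|_{\mathcal E^c}.$$

Let $\mathsf B_l$ be the projection of $\mathsf C[\mathcal D_l^c]$ to the summand $\mathsf C^{(l)}$. The kernel of this projection is $\mathsf C^{(-l)}[\mathcal D_l^c]$. Hence

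$$\dim\mathsf B_l=H(Y^{(l)})+\dim\mathsf C^{(-l)}|_{\mathcal D_l}-h(\mathcal D_l)\le G_l.$$

Put $\mathsf H=\mathsf C^{(i)}\oplus\bigoplus_{l\ne i}\mathsf B_l$. Apply Lemma 3 to the submodular function $g(\mathcal E)=\dim\mathsf H|_{\mathcal E}$ at $\mathcal E=\mathcal D_\emptyset$. Using $\mathsf H\supseteq\mathsf C^{(i)}$ and (10), we get

$$\sum_{k\in\mathcal K_i}\dim\mathsf H[\mathcal U_k]\le2\dim\mathsf H-h^{(i)}(\mathcal D_i)\le H(Y^{(i)})+G_i+2\sum_{l\ne i}G_l. \tag{13}$$

Now fix $k\in\mathcal K_i$ and let $\mathsf M=\mathsf C[\mathcal L_k\cup\mathcal F_k]$. By decodability, each symbol of $\mathcal F_k$ is a form in $\mathsf C$ plus a form on $\mathcal L_k$. Since also $\mathsf C_k\subseteq\mathsf M$, we have $\dim\mathsf M\ge H(Y_k)+\|\mathcal F_k\|$.

For $l\ne i$ there are inclusions

$$\mathsf C_k|_{\mathcal D_l}\subseteq\mathsf M|_{\mathcal D_l}\subseteq(\mathsf C|_{\mathcal D_l})[\mathcal L_k].$$

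By (9), the two outer spaces have dimensions $h_k(\mathcal D_l)$ and $h_k(\mathcal D_l)+\varepsilon_k(\mathcal D_l)$. Therefore

$$\mathsf M_l=\{c\in\mathsf M:c|_{\mathcal D_l}\in\mathsf C_k|_{\mathcal D_l}\}$$

has codimension at most $\varepsilon_k(\mathcal D_l)$ in $\mathsf M$.

A form $c\in\mathsf M_l$ differs from a form in $\mathsf C[\mathcal D_l^c]$ by an element of $\mathsf C_k\subseteq\mathsf C^{(i)}$. So its component in $\mathsf C^{(l)}$ lies in $\mathsf B_l$. It follows that $\bigcap_{l\ne i}\mathsf M_l\subseteq\mathsf H[\mathcal U_k]$, and

$$\dim\mathsf H[\mathcal U_k]\ge H(Y_k)+\|\mathcal F_k\|-\sum_{l\ne i}\varepsilon_k(\mathcal D_l).$$

Sum over $k$, use Lemma 4, and compare with (13). This gives (12) with $\kappa=2$. ∎

**Proof of Theorem 2.** Take $\kappa=2$ for a linear shuffle and $\kappa=m$ otherwise. Summing (12) over $i$ gives $rP_{[r]}\le\big(1+(r-1)\kappa\big)\Theta$. Lemma 5 and the inequality $\frac r{2r-1}P_{[r]}\le L_{\rm cr}$ then yield

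$$L\ge L_{\rm cr}-\beta_1\,\frac{rP_{[r]}}{2r-1}\cdot\frac{(r-1)(\kappa-2)}{1+(r-1)\kappa}\ge\left(1-\frac{\kappa-2}{4\kappa\,r(r-1)}\right)L_{\rm cr}.$$

With Theorem 1 this proves (6), and hence $L^*=L_{\rm cr}$ for $m=2$. For $r\le3$, the equality follows from Theorem 3(a), whose proof below does not use Theorem 2. For $r\ge4$, the factor in (6) is at least $47/48$. ∎

## Appendix E: Proof of Theorem 3

**Converse in (a).** Sum the inequalities $S_i(\mathcal D_\emptyset)\ge0$ over $i$, and use $H(Y)\le\sum_iH(Y^{(i)})\le L$. This gives

$$(2r-1)L\ge\sum_\gamma\gamma E_\gamma+\sum_ih(\mathcal D_i). \tag{14}$$

We write $P_i$ and $P_{ij}$ for $P_{\{i\}}$ and $P_{\{i,j\}}$. For $r=2$, Lemma 4 gives $2h(\mathcal D_1)\ge P_2$ and $2h(\mathcal D_2)\ge P_1$. Hence $L\ge\frac12E_1+\frac23E_2=L_{\rm c}$.

Let $r=3$. For $\{i,j,l\}=[3]$, put $a_l=h(\mathcal D_{\{i,j\}})$ and $d_{jl}=h^{(j)}(\mathcal D_{\{i,j\}})$. The inequality $S_j(\mathcal D_i)\ge0$ reads

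$$2h(\mathcal D_i)\ge P_j+P_{jl}+a_l+d_{jl}. \tag{15}$$

The inequality $S_l(\mathcal D_{\{i,j\}})\ge0$ gives $2a_l\ge P_l+h^{(l)}(\mathcal D_{\{i,j\}})$. Since $a_l\le d_{il}+d_{jl}+h^{(l)}(\mathcal D_{\{i,j\}})$, we obtain

$$2a_l\ge P_l,\qquad a_l+d_{il}+d_{jl}\ge P_l. \tag{16}$$

Adding all six instances of (15) with weight $\frac14$ and using (16) gives

$$\sum_ih(\mathcal D_i)\ge\tfrac78E_1+\tfrac12E_2 .$$

Alternatively, give weight $\frac12$ to $(i,j)=(2,1),(3,1)$ and weight $\frac14$ to $(i,j)=(1,2),(1,3)$. By (16), we have $\frac34a_3+\frac12d_{13}+\frac14d_{23}\ge\frac12P_3$, and likewise with $2$ and $3$ exchanged. Hence

$$\sum_ih(\mathcal D_i)\ge P_1+\tfrac34(P_2+P_3)+\tfrac12E_2=\tfrac78E_1+\tfrac12E_2+\tfrac18(P_1-P_2-P_3).$$

Now $P_1-P_2-P_3=(x_1-x_2-x_3+1)/X$. Inserting the larger of the two bounds into (14) gives the right side of (7).

**Achievability in (a).** For $r=2$, use Theorem 1. For $r=3$, put

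$$\theta=\tfrac12(P_1-P_2-P_3)^+,\qquad(\tilde P_1,\tilde P_2,\tilde P_3)=(P_1-2\theta,P_2,P_3).$$

The $\tilde P_i$ satisfy the triangle inequality, so $\tau_{ij}=\frac14(\tilde P_i+\tilde P_j-\tilde P_l)\ge0$. Also $\tau_{ij}+\tau_{il}=\frac12\tilde P_i$. Start from the schedule

$$y_{\{i\},l}=\tau_{ij},\qquad y_{\{i,j\},l}=\tfrac12(P_{ij}-\tau_{ij}),\qquad y_{[3],j}=\tfrac15(P_{[3]}-2\theta),$$

with all other entries zero. By (3), it has $\sigma_i(\{i\})=\tilde P_i$, $\sigma_i(\{i,j\})=P_{ij}$ and $\sigma_i([3])=P_{[3]}-2\theta$. Make three changes.

1. Add $\theta$ to $y_{\{1\},3}$. This adds $2\theta$ to $\sigma_1(\{1\})$ and $\theta$ to $\sigma_2(\{1,2\})$.
2. Move $\theta$ from $y_{\{1,2\},3}$ to $y_{\{1,2\},2}$. This removes $\theta$ from $\sigma_2(\{1,2\})$ and adds $\theta$ to $\sigma_3([3])$.
3. Add $\theta$ to $y_{[3],3}$. This adds $2\theta$ to $\sigma_1([3])$ and $\sigma_2([3])$, and $\theta$ to $\sigma_3([3])$.

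Now $\sigma_i(\mathcal A)=P_{\mathcal A}$ whenever $i\in\mathcal A$. All entries are nonnegative, because $\tau_{ij}\le P_i\le P_{ij}$ and $\tau_{12}+2\theta\le P_1\le P_{12}\le P_{[3]}$. The load is

$$\tfrac12E_1+\Big(\tfrac12E_2-\tfrac18(E_1-2\theta)\Big)+\tfrac15(3E_3-\theta)=\tfrac38E_1+\tfrac12E_2+\tfrac35E_3+\tfrac\theta{20},$$

which is (7).

**Proof of (b).** Put $[0]=\emptyset$. The inequality $S_i(\mathcal D_{[i-1]})\ge0$ gives

$$h(\mathcal D_{[i-1]})\ge\tfrac12\sum_{\mu(\mathcal A)=i}P_{\mathcal A}+\tfrac12h(\mathcal D_{[i]}).$$

Iterating over $i=1,\dots,r$ yields $L\ge H(Y)\ge L_0$.

For the upper bound, put $p_i=1/x_i$, so that $p_i\ge p_1$. In (4), the quantity $(\mu-1)2^{-\mu}$ vanishes for $\mu=1$ and never exceeds $\frac14$. Hence

$$L_{\rm cr}-L_0\le\frac{P_{[r]}}{4r-2}+\frac14\sum_{\mathcal A\not\ni1}\frac{P_{\mathcal A}}{r-|\mathcal A|}.$$

We have $P_{[r]}\le(1-p_1)^r$ and

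$$\sum_{\mathcal A\not\ni1}\frac{P_{\mathcal A}}{r-|\mathcal A|}=p_1\int_0^1\prod_{i\ge2}(1-p_i+p_iu)\,du\le p_1\int_0^1(1-p_1+p_1u)^{r-1}du=\frac{1-(1-p_1)^r}r .$$

Therefore $L_{\rm cr}-L_0\le1/(4r-2)$.

Finally, $L_0(x_1,\dots,x_r)=\frac12(1-p_1)+\frac12p_1L_0(x_2,\dots,x_r)$. Since $p_1\le\frac12$ and $L_0\le1$, induction gives $L_0\ge\frac13(1-4^{-r})$. Thus

$$\frac{L_{\rm cr}}{L^*}\le1+\frac3{(4r-2)(1-4^{-r})},$$

which is at most $\min\{1+1/r,\,1.22\}$ for $r\ge4$.

**Proof of (c).** Regard the added node as a class $\mathcal K_{r+1}$ of size one. It belongs to every support, its index belongs to no type, and it requests nothing. The proofs of Lemmas 1 and 4 apply unchanged to the classes $i\le r$, so the lower bound $L_0$ from (b) still holds.

For achievability, apply Lemma 2 with $\mathcal J=[r]$ and all $c_g=1$. Put $y_{\mathcal A,r+1}=z_{\mathcal A}$ and set all other entries to zero. Then $\sigma_i(\mathcal A)=2z_{\mathcal A}+z_{\mathcal A-i}\ge P_{\mathcal A}$, and the load is $L_0$. ∎
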